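\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\co}{\operatorname{co}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp $L^p$-width bounds for harmonic maps]
{Sharp $L^p$-width bounds\\ for Euclidean and hyperbolic harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

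\begin{document}

\begin{abstract}
Let $f$ be a harmonic self-map of the unit ball $\B^n$, $n\ge2$, and let
$w_r(u)$ be the width of $f(r\B^n)$ in the direction $u$. The spherical
mean of $w_r$ is known to be at most $2r$. We prove that
\[
 \|w_r\|_{L^p(\Sph)}\le 2r
\]
holds for all $f$ and all $0<r<1$ if and only if $p\le p_n$. The exponent
$p_n$ is determined by an extremal problem for diagonal matrices, and
\[
 p_2=4,\qquad 3\le p_n\le 3+\frac2n .
\]
Thus $3$ is the largest exponent valid in every dimension. Equality at one
radius occurs only for orthogonal maps. Hyperbolic-harmonic maps have the
same critical exponent. We also extend the mean-width theorem for monotone
zonal operators to an $L^q$ theorem of which it is the case $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background and the width problem}

Koh and Kovalev \cite{KK} showed that a harmonic homeomorphism of the unit
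disk onto itself cannot enlarge the area of a concentric disk. They asked
about arbitrary harmonic self-maps and about higher dimensions. Zhong and
Kalaj \cite{ZK} settled both questions by estimating widths.

For a nonempty compact convex set $K\subset\R^n$, write
\[
 w_K(u)=\max_{x,y\in K}\ip{x-y}{u},\qquad u\in\Sph .
\]
Norms $\|\cdot\|_p$ refer to normalized surface measure $\sigma$, so that
$w(K)=\|w_K\|_1$ is the mean width. If $f:\B^n\to\B^n$ is harmonic and
$K_r=\co f(r\Sph)$, then \cite[Theorem~1.4]{ZK} states that
\begin{equation}\label{eq:known}
 \|w_{K_r}\|_1\le2r .
\end{equation}
This is derived from a theorem on monotone zonal operators. An equivalent
dual form of that theorem was obtained earlier by Deng, Li, Liu and Ma
\cite[Theorem~1.4]{DLLM}, in their solution of the higher-dimensional
Nitsche conjecture.

The constant in \eqref{eq:known} cannot be lowered. A single width,
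however, can exceed $2r$: in the disk it can be as large as
$\frac8\pi\arctan r$. We therefore ask for the largest $p$ such that
$\|w_{K_r}\|_p\le 2r$ always holds.

The limit $r\to0$ of this question has been studied in the plane. Kovalev
and Yang \cite{KY} described the possible derivatives at the origin of
harmonic self-maps of a ball, and proved for the disk that
\begin{equation}\label{eq:KY}
 |f_z(0)|^4+4|f_z(0)f_{\bar z}(0)|^2+|f_{\bar z}(0)|^4\le1 .
\end{equation}
See \cite{BOS} for a sharp converse and \cite{KM} for other recent
estimates at the origin. Critical exponents of a similar kind occur for
Riesz projections \cite{MS,Brevig}. We know of no earlier result with the
bound $2r$ at a positive radius for any $p>1$.

\subsection{Sharp $L^p$ contraction principles for zonal operators}

We write kernels as functions of the scalar product. For continuous
$k:[-1,1]\to\R$ and measurable $F:\Sph\to\overline{\B^n}$, put
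\[
 T_kF(\xi)=\int k(\ip\xi\eta)F(\eta)\,d\sigma(\eta),\qquad
 K=\co T_kF(\Sph),\qquad
 \lambda_1(k)=\int k(\eta_1)\eta_1\,d\sigma(\eta).
\]
For $F(\eta)=Q\eta$ with $Q\in O(n)$ one has
$T_kF(\xi)=\lambda_1(k)Q\xi$. Let $\kappa(x)=\frac12(k(x)-k(-x))$ be the
odd part of $k$.

\begin{theorem}[Monotone zonal contraction in $L^q$]\label{thm:zonal}
Let $n\ge2$ and $q\ge1$. Suppose that $k$ is continuous and nondecreasing
and that $\kappa(x)/x^{q-1}$ is nondecreasing on $(0,1]$. Then
\[
 \|w_K\|_q\le2\lambda_1(k)
\]
for every measurable $F:\Sph\to\overline{\B^n}$. The constant is sharp.
\end{theorem}

For $q=1$ the condition on $\kappa$ is automatic, and we recover
\cite[Theorem~1.2]{ZK}. For $q>1$ some condition is needed
(Remark~\ref{rem:hemisphere}). The Poisson kernel satisfies it with
$q=2$, and with no larger $q$, because $\kappa$ has a linear term.
To go further we must study that term separately. Define
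\begin{gather*}
 \mathcal D_n=\Big\{n\int F(\eta)\eta^T d\sigma(\eta):|F|\le1\Big\},\qquad
 N_p(D)=\Big(\int|D^Tu|^p\,d\sigma(u)\Big)^{1/p},\\
 C_{n,p}=\max_{D\in\mathcal D_n}N_p(D),\qquad
 p_n=\sup\{p\ge1:C_{n,p}=1\}.
\end{gather*}
Since $I\in\mathcal D_n$, we have $C_{n,p}\ge1$. The function
$p\mapsto C_{n,p}$ is nondecreasing and lower semicontinuous, so
$C_{n,p}=1$ exactly when $p\le p_n$.

\begin{theorem}[Reduction to the linear kernel]\label{thm:transfer}
Let $n\ge2$, $0<s\le n-1$, $0<a<1$ and $k(x)=(1-ax)^{-s}$. For
$1\le p\le4$ and every measurable $F:\Sph\to\overline{\B^n}$,
\begin{equation}\label{eq:transfer}
 \|w_K\|_p\le2C_{n,p}\lambda_1(k).
\end{equation}
No smaller constant works for all $a$. If $C_{n,p}=1$, equality holds if
and only if $F(\eta)=Q\eta$ almost everywhere for some $Q\in O(n)$.
\end{theorem}

\begin{theorem}[The critical exponent]\label{thm:exponent}
We have $p_2=4$, and $3\le p_n\le3+2/n$ for every $n\ge2$.
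\end{theorem}

\subsection{Harmonic consequences}

The following is our main result.

\begin{theorem}[Sharp $L^p$-width contraction]\label{thm:main}
Let $n\ge2$ and $1\le p\le\infty$. The inequality
\begin{equation}\label{eq:main}
 \|w_{K_r}\|_p\le2r,\qquad K_r=\co f(r\Sph),
\end{equation}
holds for all harmonic $f:\B^n\to\B^n$ and all $0<r<1$ if and only if
$p\le p_n$. In particular,
\[
 \int w_{K_r}^3\,d\sigma\le(2r)^3\quad(n\ge2),\qquad
 \int w_{K_r}^4\,d\sigma\le(2r)^4\quad(n=2).
\]
The exponent $3$ is the largest one valid in all dimensions, and $4$ is
the largest one valid in the plane. For $p\le p_n$, equality in
\eqref{eq:main} at one radius holds if and only if $f(x)=Qx$ with
$Q\in O(n)$.
\end{theorem}

Each volume estimate of \cite{ZK} for $K_r$ thereby gains a factor that
measures the failure of constant width. Let $V_j$ denote intrinsic volume
and let $\omega_n=|\B^n|$.

\begin{corollary}[Improved volume contraction]\label{cor:volume}
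Let $f:\B^n\to\B^n$ be harmonic and nonconstant, and put
$\delta=\|w_{K_r}/w(K_r)-1\|_2^2$. For $1\le j\le n$,
\[
 V_j(K_r)\le\frac{V_j(r\overline{\B^n})}{(1+2\delta)^{j/3}},\qquad
 |f(r\B^n)|\le\frac{\omega_nr^n}{(1+2\delta)^{n/3}} .
\]
\end{corollary}

\subsection{Hyperbolic-harmonic consequences}

Call a map hyperbolic harmonic if each component is annihilated by
$(1-|x|^2)\Delta+2(n-2)\,x\cdot\nabla$. Let $\Lambda_n(r)$ be the value of
$\lambda_1$ for the Poisson--Szeg\H{o} kernel
$\big((1-r^2)/(1-2rx+r^2)\big)^{n-1}$. An explicit formula for
$\Lambda_n$, and the case $p=1$ below, are in \cite{ZK}.

\begin{theorem}[Sharp hyperbolic $L^p$-width distortion]\label{thm:hyp}
Let $n\ge2$ and $1\le p\le\infty$. The inequality
\[
 \|w_{\co f(r\Sph)}\|_p\le2\Lambda_n(r)
\]
holds for all hyperbolic-harmonic $f:\B^n\to\B^n$ and all $0<r<1$ if and
only if $p\le p_n$. In that range, equality at one radius characterizes
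the Poisson--Szeg\H{o} integrals of the maps $\eta\mapsto Q\eta$,
$Q\in O(n)$.
\end{theorem}

\subsection{The strategy of the proof}

We split a power kernel into a quadratic polynomial and a monotone
remainder. Rearrangement controls the remainder in $L^4$, because its odd
part is mostly of degree at least three. The quadratic piece need not be
monotone. We compare it with a linear kernel by means of a sharp inequality
for Gaussian polynomials of degree two. This leaves the finite-dimensional
constant $C_{n,p}$. For $p=3$, the critical-point equations force every
maximizing matrix to have equal nonzero singular values, and the resulting
candidates can be compared explicitly.

Section~2 fixes notation. Sections~3 and~4 treat monotone and quadratic
kernels, and Section~5 combines them. Section~6 proves
Theorem~\ref{thm:exponent}, and Section~7 returns to harmonic maps.

\section{Preliminaries}

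\subsection{Widths and scalar projections}

Fix a measurable $F:\Sph\to\overline{\B^n}$ and put
$X_u(\eta)=\ip{F(\eta)}u$. The half-width of $\co T_kF(\Sph)$ is
\begin{equation}\label{eq:W}
 W_k(u)=\max_{\xi,\xi'\in\Sph}\frac12\int
 \big(k(\ip\xi\eta)-k(\ip{\xi'}\eta)\big)X_u(\eta)\,d\sigma(\eta).
\end{equation}
It is subadditive and positively homogeneous in $k$. If $\Psi$ is even and
nondecreasing on $[0,1]$, then integrating first in $u$ gives
\begin{equation}\label{eq:average}
 \iint\Psi(X_u(\eta))\,d\sigma(\eta)\,d\sigma(u)\le\int\Psi(\eta_1)\,d\sigma .
\end{equation}
In particular, the functions $Y_q(u)=\|X_u\|_q/\|\eta_1\|_q$ satisfy
\begin{equation}\label{eq:Yq}
 \|Y_q\|_q\le1 .
\end{equation}
We shall use the moment formula
\begin{equation}\label{eq:moments}
 \int\eta_1^{2j+2}\,d\sigma=\frac{(2j+1)!!}{n(n+2)\cdots(n+2j)} .
\end{equation}

\subsection{The derivative body}

The set $\mathcal D_n$ is compact and convex. Both $\mathcal D_n$ and
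$N_p$ are invariant under left and right multiplication by $O(n)$. For a
matrix $A\ne0$, put
\[
 D_A=n\int\frac{A\eta}{|A\eta|}\,\eta^T\,d\sigma(\eta).
\]
If $D\in\mathcal D_n$ comes from $F$, then
$\tr(A^TD)=n\int\ip{F}{A\eta}\,d\sigma$. Hence
\begin{equation}\label{eq:support}
 \max_{D\in\mathcal D_n}\tr(A^TD)=n\int|A\eta|\,d\sigma=nN_1(A),
\end{equation}
and the maximum is attained only at $D_A$. This duality is the one used in
\cite{KY}.

Throughout, $g$ is a standard Gaussian vector. Its length and direction are
independent, and its direction is uniform.

\section{Monotone zonal kernels}

Let $X_u^*$ be the nondecreasing function on $(-1,1)$ for which
$X_u^*(\eta_1)$ and $X_u(\eta)$ have the same distribution.

\begin{lemma}[Rearrangement bound]\label{lem:rearr}
If $k$ is continuous and nondecreasing, then
\[
 W_k(u)\le\int\kappa(|\eta_1|)\,|X_u^*(\eta_1)|\,d\sigma .
\]
\end{lemma}

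\begin{proof}
By the Hardy--Littlewood inequality, the integral of a product is largest
when the factors are similarly ordered and smallest when they are
oppositely ordered. So for every $\xi$,
\[
 \int k(-\eta_1)X_u^*(\eta_1)\,d\sigma\le
 \int k(\ip\xi\eta)X_u(\eta)\,d\sigma\le
 \int k(\eta_1)X_u^*(\eta_1)\,d\sigma .
\]
Thus $W_k(u)\le\int\kappa(\eta_1)X_u^*(\eta_1)\,d\sigma$. Finally,
$|\kappa(x)|=\kappa(|x|)$.
\end{proof}

The next proof adapts the convex-potential argument given for $q=1$ in
\cite[Section~3]{DLLM}.

\begin{proof}[Proof of Theorem~\ref{thm:zonal}]
Put $\Psi(t)=\int_0^{|t|}\kappa$ and $\lambda=\lambda_1(k)$. For
$0<x\le1$ and $0\le t\le1$, the hypothesis on $\kappa$ gives
\[
 \Psi(t)-\Psi(x)\ge\frac{\kappa(x)}{x^{q-1}}\cdot\frac{t^q-x^q}{q}.
\]
Take $x=|\eta_1|$ and $t=|X_u^*(\eta_1)|$. The measure
$x\kappa(x)\,d\sigma$ has mass $\lambda$, so Lemma~\ref{lem:rearr} and
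H\"older's inequality yield
\[
 W_k(u)^q\le\lambda^{q-1}\int x\kappa(x)\Big(\frac tx\Big)^q d\sigma
 \le\lambda^{q-1}\Big(\lambda+q\int\big(\Psi(X_u)-\Psi(\eta_1)\big)d\sigma\Big).
\]
Integrate in $u$ and apply \eqref{eq:average}. Equality holds for
$F(\eta)=\eta$.
\end{proof}

\begin{remark}\label{rem:hemisphere}
No exponent $q>1$ works for all monotone kernels. Take
$F(\eta)=\operatorname{sgn}(\eta_1)e_1$ and
$k_j(x)=\max(-1,\min(1,jx))$. Then $W_{k_j}(u)\to|u_1|$ uniformly, whereas
$\lambda_1(k_j)\to\|u_1\|_1<\|u_1\|_q$.
\end{remark}

\section{Quadratic zonal kernels}

\subsection{A sharp Gaussian inequality}

The following lemma says that linear forms maximize the ratio of the $L^1$
and $L^2$ norms among centered Gaussian polynomials of degree at most two.
The proof uses the classical path of steepest descent.

\begin{lemma}[Gaussian quadratic inequality]\label{lem:gauss}
If $Y$ is a real polynomial of degree at most two in $g$ and $\E Y=0$, then
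\[
 \E|Y|\le\sqrt{2/\pi}\,(\E Y^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $v=\E Y^2>0$. After a rotation,
$Y=\sum_j\big(a_j(g_j^2-1)+b_jg_j\big)$. Let $I_j$ be the interval with
endpoints $0$ and $2a_j$, and set
\[
 d\mu=\sum_j\big(b_j^2\,\delta_{2a_j}+|x|\mathbf 1_{I_j}(x)\,dx\big).
\]
This positive, compactly supported measure has mass $v$. For imaginary $z$,
\[
 \log\E e^{zY}
 =\sum_j\Big(-\frac12\log(1-2a_jz)-a_jz+\frac{b_j^2z^2}{2(1-2a_jz)}\Big)
 =\frac{z^2}2\int\frac{d\mu(x)}{1-xz}.
\]
For $\varepsilon\ge0$ put
\[
 G_\varepsilon(\zeta)=\int\frac{d\mu(x)}{x-\zeta-i\varepsilon},\qquad
 J_\varepsilon=\frac2\pi\im\int_0^{i\infty}
 \big(1-e^{-G_\varepsilon(\zeta)/(2\zeta)}\big)\,d\zeta .
\]
For $\zeta=iy$ we have $\E e^{Y/\zeta}=e^{-G_0(\zeta)/(2\zeta)}$. Since
$|Y|=\frac2\pi\int_0^\infty(1-\cos(Y/y))\,dy$, it follows that
$\E|Y|=J_0$. Moreover,
\begin{equation}\label{eq:G}
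 \im G_\varepsilon(\zeta)>0,\qquad
 |G_\varepsilon(\zeta)|\le\frac{v}{\im\zeta+\varepsilon}
 \qquad(\im\zeta+\varepsilon>0).
\end{equation}
On the imaginary axis the integrand is therefore bounded by
$\min(2,v/(2y^2))$. Hence $J_\varepsilon\to J_0$ as $\varepsilon\to0$, and
it suffices to estimate $J_\varepsilon$ for a fixed $\varepsilon>0$.

For $t>0$, the map $G_\varepsilon/t$ sends the closed upper half-disk of
radius $v/(t\varepsilon)$ into itself. By Brouwer's theorem it has a fixed
point $\zeta(t)$, and $\im\zeta(t)>0$. This map is a bounded self-map of
the upper half-plane, hence not an automorphism. By the Schwarz lemma the
fixed point is unique and the derivative there has modulus less than one.
The implicit function theorem shows that $\zeta(t)$ is smooth. From
$t\zeta(t)=G_\varepsilon(\zeta(t))$ and \eqref{eq:G},
\begin{equation}\label{eq:height}
 \im\zeta(t)\le\sqrt{v/t}.
\end{equation}

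We move the contour to the curve $\zeta(t)$, joining $\zeta(t)$ to
$i|\zeta(t)|$ by a circular arc at each end. As $t\to0$ we have
$|\zeta(t)|\to\infty$, because $G_\varepsilon$ has no zero in the closed
half-plane. The integrand is $O(|\zeta|^{-2})$ at infinity, so the large
arc contributes $o(1)$. As $t\to\infty$ we have $\zeta(t)\to0$ and
$\arg\zeta(t)\to\arg G_\varepsilon(0)\in(0,\pi)$. Thus
$\operatorname{Re}(G_\varepsilon(\zeta)/\zeta)>0$ on the small arc for
large $t$, and this arc also contributes $o(1)$. Cauchy's theorem,
integration by parts and \eqref{eq:height} now give
\[
 J_\varepsilon=-\frac2\pi\int_0^\infty(1-e^{-t/2})\,d\im\zeta(t)
 =\frac1\pi\int_0^\infty e^{-t/2}\im\zeta(t)\,dt
 \le\sqrt{\frac{2v}{\pi}} . \qedhere
\]
\end{proof}

\subsection{Comparison with the linear kernel}

\begin{proposition}[Quadratic kernels]\label{prop:quad}
Let $k(x)=x+\frac b2x^2$ with $|b|\le\sqrt n$. For $1\le p<\infty$,
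\[
 \|W_k\|_p\le C_{n,p}/n .
\]
\end{proposition}

\begin{proof}
Choose Borel maximizers $\xi(u),\xi'(u)$ in \eqref{eq:W}. Put
$v=(\xi-\xi')/2$ and $v'=(\xi+\xi')/2$, so that $v\perp v'$ and
$|v|^2+|v'|^2=1$. Then
\[
 W_k(u)=\int H_uX_u\,d\sigma,\qquad
 H_u(\eta)=\ip v\eta\big(1+b\ip{v'}\eta\big).
\]
Let $\psi\ge0$ have norm one in the space dual to $L^p$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
 \int\psi W_k\,d\sigma\le\int|V|\,d\sigma,\qquad
 V(\eta)=\int\psi(u)H_u(\eta)\,u\,d\sigma(u).
\end{equation}

Take $g$ in $\R^n$, put $\rho=\E|g|\le\sqrt n$, and define
\[
 \widehat H_u=\ip vg\Big(1+\frac{b\rho}n\ip{v'}g\Big),\qquad
 \widehat V=\int\psi(u)\widehat H_u\,u\,d\sigma(u).
\]
Each $\widehat H_u$ is centered, and
$\E\widehat H_u^2\le|v|^2(1+|v'|^2)\le1$. The conditional expectation of
$\widehat V$ given $g/|g|=\eta$ is $\rho V(\eta)$, so
$\rho\int|V|\,d\sigma\le\E|\widehat V|$.

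Let $A=(\E\widehat V\widehat V^T)^{1/2}$; we may assume $A\ne0$. For each
unit vector $\zeta$, Lemma~\ref{lem:gauss} gives
\[
 \E|\ip{\widehat V}\zeta|\le\sqrt{2/\pi}\,|A\zeta|=\E|\ip{Ag}\zeta| .
\]
Averaging over $\zeta$, we obtain $\E|\widehat V|\le\E|Ag|=\rho N_1(A)$.
Consequently $\int|V|\,d\sigma\le N_1(A)$.

It remains to bound $N_1(A)$. Let $Z=A^+\widehat V$, where $A^+$ is the
pseudoinverse. Then $\E ZZ^T\le I$, and
\[
 A=\E\widehat VZ^T=\int\psi(u)\,u\,e(u)^T\,d\sigma(u),\qquad
 e(u)=\E[\widehat H_uZ].
\]
The Cauchy--Schwarz inequality gives $|e(u)|\le1$. By \eqref{eq:support},
\[
 nN_1(A)=\tr(D_A^TA)=\int\psi(u)\ip{D_A^Tu}{e(u)}\,d\sigma(u)
 \le N_p(D_A)\le C_{n,p}.
\]
Taking the supremum over $\psi$ in \eqref{eq:dual} finishes the proof.
\end{proof}

\section{Power kernels}

\subsection{Two elementary inequalities}

When the quadratic coefficient of a power kernel is too large for
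Proposition~\ref{prop:quad}, a small linear term is left in the monotone
remainder. The next lemma lets the terms of degrees five and seven absorb it.

\begin{lemma}\label{lem:elementary}
\textup{(i)} If $0\le y\le\frac95z$, then
$\big(\frac{y+7z}8\big)^4\le\frac1{12}(2+3y^2+7z^6)$.

\textup{(ii)} If $c\ge1$, then $7(1-ce^{1-c})\le\frac{c^4}8+\frac{c^6}{48}$.
\end{lemma}

\begin{proof}
(i) Assume $z>0$ and put $t=y/z$. From $z^{-4}\ge2z^{-2}-1$ and the
arithmetic--geometric mean inequality,
\[
 \frac{2+3y^2+7z^6}{12z^4}\ge\frac{(4+3t^2)z^{-2}+7z^2-2}{12}
 \ge\frac{\sqrt{28+21t^2}-1}6 .
\]
Let $\Delta(t)$ be the last expression minus $((t+7)/8)^4$. Then
$\Delta(1)=\Delta'(1)=0$, and
\[
 \Delta''(t)=98(28+21t^2)^{-3/2}-\frac3{16}\Big(\frac{t+7}8\Big)^2
\]
is decreasing for $t\ge0$ and positive at $t=1$. Hence $\Delta\ge0$ on
$[0,1]$, while on $[1,\infty)$ it first increases and then decreases. Since
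$\Delta(9/5)=22/15-1.1^4>0$, we have $\Delta\ge0$ on $[0,9/5]$.

(ii) The inequality $e^{-t}\ge(2-t)/(2+t)$ for $t\ge0$ gives
$1-ce^{1-c}\le(c-1)^2/(c+1)$. The maximum of $(c-1)^2/c^5$ on $[1,\infty)$
is $108/3125$. Therefore
\[
 336(c-1)^2\le11.7\,c^5\le(7+2\sqrt6)c^5
 \le c^5\Big(c^2+6+c+\frac6c\Big)=c^4(6+c^2)(c+1),
\]
and (ii) follows.
\end{proof}

\subsection{The sharp estimate and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Multiply $k$ by a positive constant so that $k'(x)=(1-ax)^{-\nu}$, where
$\nu=s+1\le n$. Put $c=\nu a/\sqrt n$ and
\[
 k_0(x)=x+\tfrac12\min(c,1)\sqrt n\,x^2,\qquad
 \theta=\begin{cases}1,&c\le1,\\ ce^{1-c},&c>1,\end{cases}\qquad
 k_1=k-\theta k_0 .
\]
We have $k'(x)\ge e^{c\sqrt n\,x}$. The function $\theta k_0'$ is a tangent
line to this exponential: use $e^y\ge1+y$ if $c\le1$, and
$e^y\ge e^{1-c}(c+y)$ if $c>1$. Thus $k_1$ is nondecreasing. Its odd part is
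\[
 (1-\theta)x+\sum_{j\ge1}\frac{(\nu)_{2j}a^{2j}}{(2j+1)!}\,x^{2j+1},
\]
where $(\nu)_j$ is the rising factorial. Set
\[
 \gamma_j=\frac{(\nu)_{2j}\,a^{2j}}{2^jj!\,(n+2)(n+4)\cdots(n+2j)}.
\]
By \eqref{eq:moments}, $n\lambda_1(k)=1+\sum_{j\ge1}\gamma_j$. Apply
Lemma~\ref{lem:rearr} to $k_1$, and then H\"older's inequality to each
monomial in the form
$\int|\eta_1|^{q-1}|X_u^*|\,d\sigma\le\|\eta_1\|_q^q\,Y_q(u)$. This gives
\begin{equation}\label{eq:split}
 nW_k\le\theta nW_{k_0}+(1-\theta)Y_2+\sum_{j\ge1}\gamma_jY_{2j+2}.
\end{equation}
For $p\le4$, Proposition~\ref{prop:quad} and \eqref{eq:Yq} control every
term except the one containing $Y_2$.

Since $\nu\le n$, we have $(\nu)_{2j}/\nu^{2j}\ge(n)_{2j}/n^{2j}$. Hence
\[
 \gamma_2\ge\frac{c^4}8\cdot\frac{(n+1)(n+3)}{n(n+4)}\ge\frac{c^4}8,\qquad
 \gamma_3\ge\frac{c^6}{48}\cdot\frac{(n+1)(n+3)(n+5)}{n^2(n+6)}\ge\frac{c^6}{48}.
\]
Lemma~\ref{lem:elementary}(ii) shows that $7(1-\theta)\le\gamma_2+\gamma_3$.
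Put
\[
 Z=\frac{\gamma_2Y_6+\gamma_3Y_8}{\gamma_2+\gamma_3},
 \qquad\text{so that}\quad\|Z\|_6\le1 .
\]
For $q=6,8$, the inequality $\|X_u\|_2\le\|X_u\|_q$ and \eqref{eq:moments}
give $Y_2\le((q-1)!!)^{1/q}Y_q\le\frac95Y_q$. Thus $Y_2\le\frac95Z$, and
Lemma~\ref{lem:elementary}(i) yields $\|(Y_2+7Z)/8\|_4\le1$. We may now
regroup the right side of \eqref{eq:split} as
\begin{equation}\label{eq:regroup}
 \theta nW_{k_0}+8(1-\theta)\frac{Y_2+7Z}8
 +\big(\gamma_2+\gamma_3-7(1-\theta)\big)Z
 +\sum_{j\ge1,\ j\ne2,3}\gamma_jY_{2j+2}.
\end{equation}
All coefficients are nonnegative. By Minkowski's inequality,
\[
 n\|W_k\|_p\le\theta C_{n,p}+(1-\theta)+\sum_{j\ge1}\gamma_j
 \le C_{n,p}\,n\lambda_1(k).
\]
This proves \eqref{eq:transfer}.

For optimality, fix $F$ and put $D=n\int F\eta^Td\sigma$. As $a\to0$,
$(1-ax)^{-s}=1+sax+O(a^2)$ uniformly in $x$. Hence
\begin{equation}\label{eq:limit}
 \frac{W_k(u)}{\lambda_1(k)}\longrightarrow|D^Tu|
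 \qquad\text{uniformly in }u .
\end{equation}

Finally, suppose that $C_{n,p}=1$ and equality holds. We claim that
$w(K)=2\lambda_1(k)$. This is clear for $p=1$, so let $p>1$. Equality
forces $\|Y_{10}\|_p=1\ge\|Y_{10}\|_{10}$, and so $Y_{10}=1$ almost
everywhere. Equality in Minkowski's inequality then makes the sum
\eqref{eq:regroup} constant. Equality also holds almost everywhere in
\eqref{eq:split}, so $W_k=\lambda_1(k)$, which proves the claim. By
\cite[Theorem~1.3]{ZK}, or equivalently \cite[Theorem~1.4]{DLLM}, for a
continuous strictly increasing kernel the equality $w(K)=2\lambda_1(k)$
holds exactly when $F(\eta)=Q\eta$ almost everywhere with $Q\in O(n)$.
Conversely, these data give a ball of radius $\lambda_1(k)$.
\end{proof}

\section{The critical exponent}

Theorem~\ref{thm:exponent} follows from Propositions~\ref{prop:upper},
\ref{prop:cubic} and~\ref{prop:planar}.

\subsection{Maximizing matrices and the upper bound}

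\begin{lemma}[Critical-point equations]\label{lem:critical}
Let $2\le p<\infty$. The maximum defining $C_{n,p}$ is attained at some
$D=\diag(d_i)$ with $d_1\ge\dots\ge d_n\ge0$. Moreover $D=D_A$, where
$A=\diag(a_i)$ and
\begin{equation}\label{eq:critical}
 a_i=d_i\int u_i^2|Du|^{p-2}\,d\sigma,\qquad
 d_i=na_i\int\frac{\eta_i^2}{|A\eta|}\,d\sigma\quad(a_i\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Orthogonal invariance allows us to take a maximizer of this diagonal form.
The gradient of $N_p^p$ at $D$ is $pA$. Since $\mathcal D_n$ is convex,
$D$ also maximizes $\tr(A^T\,\cdot\,)$ on $\mathcal D_n$. The uniqueness in
\eqref{eq:support} gives $D=D_A$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $p>3+2/n$, then $C_{n,p}>1$.
\end{proposition}

\begin{proof}
We may assume $p<\infty$. Let $S$ be symmetric with $\tr S=0$ and
$\tr S^2=n$. Since $\int\ip{S\eta}\eta^2d\sigma=2/(n+2)$,
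\[
 N_p(I+\varepsilon S)=1+\frac{n+2p-2}{2(n+2)}\,\varepsilon^2+O(\varepsilon^3).
\]
Put $A=I+\varepsilon S$ and $\omega=n/(n+2)$. From
$A\eta/|A\eta|=\eta+\varepsilon(S\eta-\ip{S\eta}\eta\eta)+O(\varepsilon^2)$
we get $D_A=I+\omega\varepsilon S+O(\varepsilon^2)$. The identity
$\tr(AD_A)=nN_1(A)$ then gives
$\frac1n\tr D_A=1-\frac\omega2\varepsilon^2+O(\varepsilon^3)$. Therefore
\[
 N_p(D_A)=1+\frac\omega2\Big(\frac{n(n+2p-2)}{(n+2)^2}-1\Big)\varepsilon^2
 +O(\varepsilon^3).
\]
The coefficient of $\varepsilon^2$ is positive exactly when $p>3+2/n$.
\end{proof}

\subsection{The cubic inequality in every dimension}

We use Chebyshev's integral inequality: under a probability measure on the
line, two nondecreasing functions have nonnegative covariance.

\begin{proposition}\label{prop:cubic}
For every $n\ge2$, $C_{n,3}=1$.
\end{proposition}

\begin{proof}
Take $D$ and $A$ from Lemma~\ref{lem:critical} with $p=3$, and let $m$ be
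their rank. In Steps 1--3 we assume $d_1>d_m$ and derive a contradiction.

\emph{Step 1: the equations in Gaussian form.}
For $i\le m$ put $x_i=a_i^2/a_1^2$ and $y_i=d_i^2/d_1^2$. Write
$Q_x=\sum_{i\le m}x_ig_i^2$, and define $Q_y$ likewise. By homogeneity,
\eqref{eq:critical} implies
\[
 \rho_i:=\frac{\E[g_i^2Q_x^{-1/2}]}{\E[g_1^2Q_x^{-1/2}]}
 =\frac{\E[g_1^2Q_y^{1/2}]}{\E[g_i^2Q_y^{1/2}]},\qquad y_i=\rho_i^2x_i .
\]
Integration by parts along rotations of the $(g_i,g_j)$-plane gives, for
$\varphi(t)=t^{\pm1/2}$,
\begin{equation}\label{eq:rotation}
 \E[(g_i^2-g_j^2)\varphi(Q_x)]=2(x_i-x_j)\,\E[g_i^2g_j^2\varphi'(Q_x)],
\end{equation}
and the same holds for $Q_y$. Hence $\rho_i$ is nondecreasing in $i$, and
$\rho_i>1$ exactly when $y_i<1$. In particular $1=x_1\ge\dots\ge x_m>0$.

For $2\le i\le m$ define
\[
 t_i=\frac{\E[g_1^2g_i^2Q_x^{-3/2}]}{\E[g_1^2Q_x^{-1/2}]},\qquad
 \tilde t_i=\frac{\E[g_1^2g_i^2Q_y^{-1/2}]}{\E[g_1^2Q_y^{1/2}]} .
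\]
Define $t_1$ and $\tilde t_1$ by the same formulas with $g_1^4/3$ in place
of $g_1^2g_i^2$. Expanding $Q_x$ and $Q_y$, and using \eqref{eq:rotation},
we find
\begin{gather}
 2t_1+\sum_{i=1}^mx_it_i=1=2\tilde t_1+\sum_{i=1}^my_i\tilde t_i,
 \label{eq:sum}\\
 \rho_i-1=(1-x_i)t_i,\qquad 1-\rho_i^{-1}=(1-y_i)\tilde t_i .
 \label{eq:rho}
\end{gather}
If $y_i=1$, then $x_i=1$, and rotational symmetry gives $t_i=t_1$ and
$\tilde t_i=\tilde t_1$. If $y_i<1$, then $x_i<y_i$ and
\[
 y_i\tilde t_i=\frac{\rho_ix_i(\rho_i-1)}{1-y_i}
 >\frac{x_i(\rho_i-1)}{1-x_i}=x_it_i .
\]
The second case occurs for $i=m$. Thus \eqref{eq:sum} forces
\begin{equation}\label{eq:gap}
 t_1>\tilde t_1 .
\end{equation}
Write $x,y,\rho$ for $x_m,y_m,\rho_m$. We shall contradict \eqref{eq:gap}
by proving
\begin{equation}\label{eq:sandwich}
 (2\rho-1)(1-y)\,t_1\le\rho-1\le(2\rho-1)(1-y)\,\tilde t_1 .
\end{equation}

For $s>0$ put
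\[
 b=\frac s{1+s},\qquad\chi_i=\frac{1+s}{1+sx_i},\qquad
 \tilde\chi_i=\frac{1+s}{1+sy_i},\qquad
 U=\sum_ix_i\chi_i,\qquad\tilde U=\sum_iy_i\tilde\chi_i .
\]
All these functions are bounded and nondecreasing in $s$. Let $\mu$ and
$\tilde\mu$ be the probability measures on $(0,\infty)$ with densities
proportional to
\[
 s^{-1/2}(1+s)^{-1}\prod_i(1+sx_i)^{-1/2},\qquad
 s^{-1/2}(1+s)^{-2}\prod_i(1+sy_i)^{-1/2},
\]
and write $\mu(\varphi)=\int\varphi\,d\mu$. The formula
$Q^{-\gamma}=\frac1{2^\gamma\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}e^{-sQ/2}ds$
gives
\[
 t_i=\mu(b\chi_i),\qquad\rho_i=\mu(\chi_i),\qquad
 \tilde t_i=\tilde t_1\,\tilde\mu(\tilde\chi_i).
\]
For each of the bounded functions $\varphi$ used below, integration by
parts in $s$ gives
\begin{equation}\label{eq:ibp}
 \mu\big(\varphi b(2+U)\big)=\mu(\varphi+2s\varphi'),\qquad
 \tilde\mu\big(\varphi b(4+\tilde U)\big)=\tilde\mu(\varphi+2s\varphi').
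\end{equation}

\emph{Step 2: the right inequality in \eqref{eq:sandwich}.}
Let $\tilde\chi=\tilde\chi_m$. Since $s\tilde\chi'\le b\tilde\chi$,
\eqref{eq:ibp} gives
$\tilde\mu(b\tilde\chi(2+\tilde U))\le\tilde\mu(\tilde\chi)$. By
\eqref{eq:sum}, $\tilde\mu(2+\tilde U)=1/\tilde t_1$. Chebyshev's
inequality therefore yields
$\tilde\mu(b\tilde\chi)\le\tilde t_1\tilde\mu(\tilde\chi)=\tilde t_m$.
As $\tilde\chi-1=(1-y)b\tilde\chi$, we obtain
\[
 \tilde t_m/\tilde t_1-1\le(1-y)\tilde t_m=1-\rho^{-1}.
\]
Hence $\rho-1=\rho(1-y)\tilde t_m\le(2\rho-1)(1-y)\tilde t_1$.

\emph{Step 3: the left inequality in \eqref{eq:sandwich}.}
Put $T=t_1=\mu(b)$, $h=1-x$ and $\chi=\chi_m=(1-hb)^{-1}$. By
\eqref{eq:sum}, $T\le1/3$.

Suppose first that $T\le1/4$. Taking $\varphi=1$ and $\varphi=b$ in
\eqref{eq:ibp} gives
\[
 \mu(b(4+U))=1+2T,\qquad\mu(b^2(4+U))=3T .
\]
The function $(4+U)/\chi$ is nonincreasing, because $x$ is the smallest
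$x_i$. Apply Chebyshev's inequality to it and to $b$, with the measure
$b\chi\,d\mu/t_m$. This gives
\[
 \mu(b^2\chi)\ge\frac{3T}{1+2T}\,t_m\ge2Tt_m .
\]
Thus $t_m-T=h\mu(b^2\chi)\ge2T(\rho-1)$. It follows that
$\rho-1=ht_m\ge hT(2\rho-1)$, which suffices because $h\ge1-y$.

Now suppose that $T>1/4$. Put $z=hT$, $\tau=(1-y)T$ and
\[
 R(t)=\frac{1-t}{1-2t}=1+\sum_{j\ge1}2^{j-1}t^j .
\]
We must show $\rho\ge R(\tau)$. Since $\rho-1=ht_m\ge z$,
\[
 \tau=z-(\rho^2-1)xT\le z-\frac{zx}2,
 \qquad\text{so}\qquad R(\tau)\le R(z)-\frac{zx}2 .
\]
In the variable $b$, the measure $\mu$ is proportional to
\[
 b^{-1/2}\prod_{i\ge2}\Big(\frac{1-b}{1-(1-x_i)b}\Big)^{1/2}db,\qquad0<b<1 .
\]
The product is decreasing. So $\sqrt b$ has a decreasing density, and its
law is a mixture of uniform laws on intervals $[0,v]$. Jensen's inequality
for the mixing measure gives $\mu(b^j)\ge(3T)^j/(2j+1)$. Consequently
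$\rho\ge\sum_{j\ge0}(3z)^j/(2j+1)$. As $3^j/(2j+1)\ge2^{j-1}$ for $j\ge4$,
comparison of coefficients yields
\[
 R(z)-\rho\le zP(z),\qquad P(z)=\frac z5+\frac{z^2}7-z^3-6z^4-24z^5 .
\]
It remains to check $P(z)\le x/2$. We have $P(1/4)=-1/280$, and $P(z)/z$
decreases for $z\ge1/4$. So $P<0$ in that range. On $[0,1/4]$ we have
$P'\ge-2$, and therefore
\[
 P(z)<\tfrac12(1-4z)\le\tfrac12(1-z/T)=\tfrac x2 .
\]
This proves \eqref{eq:sandwich}. Hence $d_1=\dots=d_m$.

\emph{Step 4: comparison of ranks.}
Now $A$ is a multiple of a coordinate projection $\Pi$ of rank $m$, and
$D=\frac nmN_1(\Pi)\Pi$. Let $R_m$ be the length of a standard Gaussian
vector in $\R^m$. Then $N_q(\Pi)^q=\E R_m^q/\E R_n^q$ and
$\E R_m^3=(m+1)\E R_m$. Thus
\[
 N_3(D)^3=\frac{\Phi(m)}{\Phi(n)},\qquad
 \Phi(m)=\frac{(m+1)(\E R_m)^4}{m^3}.
\]
We have $\Phi(m)\to1$ as $m\to\infty$. Since
$\E R_{m+2}=\frac{m+1}m\E R_m$,
\[
 \frac{\Phi(m+2)}{\Phi(m)}=1+\frac{2m+3}{m(m+2)^3},
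\]
which decreases in $m$. Hence
$1/\Phi(m)=\prod_{j\ge0}\Phi(m+2j+2)/\Phi(m+2j)$ decreases in $m$.
Therefore $\Phi(m)\le\Phi(n)$ and $C_{n,3}=1$.
\end{proof}

\subsection{The sharp planar case}

The next statement is the Kovalev--Yang inequality \eqref{eq:KY}. We give a
proof for completeness.

\begin{proposition}[Kovalev--Yang]\label{prop:planar}
$C_{2,4}=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:critical} it is enough to consider $D_A$ for
$A\eta=\eta+s\bar\eta$ with $0\le s\le1$. Put
\[
 L(s)=\int|1+s\eta|\,d\sigma=\sum_{j\ge0}\binom{1/2}j^2s^{2j}.
\]
For $s<1$ we have $D_A\eta=\alpha\eta+\beta\bar\eta$, where $\beta=L'$ and
$\alpha=L-sL'$. The function
$N(s)=N_4(D_A)^4=\alpha^4+4\alpha^2\beta^2+\beta^4$ is continuous on
$[0,1]$, and $N(0)=1$.

The series shows that $s\alpha-\beta=s(1-s^2)L''>0$ on $(0,1)$. Thus
$t=\beta/\alpha$ satisfies $0<t<s$, and
\[
 t'=\frac{(s-t)(1+st)}{s(1-s^2)},\qquad
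 N'=4L''\alpha^3(1+2t^2)\big(\varphi(t)-s\big),\qquad
 \varphi(t)=\frac{t(2+t^2)}{1+2t^2}.
\]
Near zero, $t=\frac12s+\frac3{16}s^3+\frac3{32}s^5+O(s^7)$, whence
$\varphi(t)-s=-\frac3{64}s^5+O(s^7)$ is negative. At a point of $(0,1)$
where $\varphi(t)=s$, substitution gives, with $v=t^2$,
\[
 \varphi'(t)\,t'=\frac{2+7v+7v^3+2v^4}{2+7v+9v^2+7v^3+2v^4}<1 .
\]
So $\varphi(t)-s$ cannot have a first zero in $(0,1)$. Hence $N'<0$ there,
and $N\le1$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:critical}, $p_n$ is the largest $p$ such that
$N_p(D_A)\le1$ for every nonzero, nonnegative diagonal matrix $A$. We have
not found a closed formula for it when $n\ge3$. The bound $3+2/n$ is not
always attained: for $n=3$ and $A=\diag(1,1,0)$,
\[
 N_{11/3}(D_A)=\frac{3\pi}8
 \Big(\frac{\sqrt\pi\,\Gamma(17/6)}{2\Gamma(10/3)}\Big)^{3/11}\approx1.0009 .
\]
\end{remark}

\section{Harmonic self-maps and one-radius rigidity}

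\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyp}]
A harmonic map $f:\B^n\to\B^n$ is the Poisson integral of a measurable $F$
with $|F|\le1$; see \cite[Theorem~6.13]{ABR}. In the hyperbolic case the
same is true with the Poisson--Szeg\H{o} kernel
\cite[Theorem~7.1.1]{Stoll}. In both cases $f(r\xi)=T_kF(\xi)$, where $k$
is a positive multiple of $(1-ax)^{-s}$ and $a=2r/(1+r^2)$. The Euclidean
case has $s=n/2$ and $\lambda_1(k)=r$. The hyperbolic case has $s=n-1$ and
$\lambda_1(k)=\Lambda_n(r)$. Both values of $s$ are at most $n-1$.

If $p\le p_n$, then $p\le4$ by Theorem~\ref{thm:exponent}, and $C_{n,p}=1$.
Theorem~\ref{thm:transfer} gives the inequalities and their equality cases.

If $p>p_n$, choose $F$ such that $D=n\int F\eta^Td\sigma$ has $N_p(D)>1$.
After multiplying $F$ by a constant slightly less than one, we may assume
that its extension maps into $\B^n$. By \eqref{eq:limit}, this extension
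violates the inequality for all sufficiently small $r$.

The assertions about the exponents $3$ and $4$ now follow from
Theorem~\ref{thm:exponent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Write $w=w_{K_r}$ and $\bar w=w(K_r)>0$. Integrating
\[
 w^3=\bar w^3+3\bar w^2(w-\bar w)+(w-\bar w)^2(w+2\bar w)
\]
and applying Theorem~\ref{thm:main} gives $\bar w^3(1+2\delta)\le8r^3$.
The Alexandrov--Fenchel inequalities imply
$V_j(K_r)\le(\bar w/2)^jV_j(\overline{\B^n})$; see
\cite[Chapter~7]{Schneider}. This proves the first estimate. The second is
the case $j=n$, since $f(r\B^n)\subset K_r$ by the maximum principle.
\end{proof}

\end{document}
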